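\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{atheorem}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{notation}{Notation}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fr}{\mathbb{F}_r}
\newcommand{\PP}{\mathbb{P}}

\title{An elementary proof of the characterization\\ of Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homma and Kim proved that a surface of degree $\sqrt q+1$ over $\Fq$
with no $\Fq$-plane component and with $(\sqrt q^{\,3}+1)(q+1)$ rational
points is a nonsingular Hermitian surface.
We give a short, self-contained proof that treats all square $q$ alike.
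It needs neither the Sziklai bound nor a characterization of Hermitian curves.
\end{abstract}

\section{Introduction}

Hermitian varieties are the standard examples of hypersurfaces with many
points over a finite field.
Let $q$ be a power of a prime $p$.
In this section and in Section~4 we take $q$ to be a square
and write $r=\sqrt q$.
A hypersurface in $\PP^n$ is \emph{Hermitian} over $\Fq$ if it has an equation
\begin{equation}\label{hermitian}
 \sum_{i,j=0}^{n} m_{ij}X_i^{r}X_j=0,
 \qquad m_{ij}\in\Fq,\quad m_{ji}=m_{ij}^{r}.
\end{equation}
This property does not depend on the choice of coordinates over $\Fq$,
and the hypersurface is nonsingular exactly when $\det(m_{ij})\neq0$.

Write $N_q(X)$ for the number of $\Fq$-points of $X$.
This number is $r^3+1$ for a nonsingular Hermitian curve and
$(r^3+1)(q+1)$ for a nonsingular Hermitian surface \cite{BC}.
The latter value is as large as the degree permits.
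Indeed, the \emph{elementary bound} of Homma and Kim \cite{HK13} says that
\begin{equation}\label{bound}
 N_q(S)\le (d-1)q^2+dq+1
\end{equation}
for every surface $S\subset\PP^3$ of degree $d$ over $\Fq$
having no $\Fq$-plane component.

For $q\ne4$, Hirschfeld, Storme, Thas and Voloch \cite{HSTV} showed that
the degree and the number of points single out the Hermitian curve among
plane curves with no $\Fq$-line component.
Homma and Kim \cite[Theorem~1.2]{HK16} obtained the analogue for surfaces,
and our aim is to prove their theorem more simply.

\begin{theorem}[Homma--Kim]\label{main}
Let $q=r^2$, and let $S\subset\PP^3$ be a surface of degree $r+1$ over $\Fq$
having no $\Fq$-plane component.
If $N_q(S)=(r^3+1)(q+1)$, then $S$ is Hermitian over $\Fq$ and nonsingular.
\end{theorem}

The proof in \cite{HK16} determines every $\Fq$-plane section of $S$
and then rebuilds the equation from the Hermitian sections.
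It rests on the theorem of \cite{HSTV} and on the Sziklai bound for plane
curves, whose proof occupies three papers ending with \cite{HK10}.
The case $q=4$ requires a separate study of plane cubics.
The later classifications of surfaces and hypersurfaces attaining the
elementary bound \cite{HK15,Tir} quote Theorem~\ref{main}
for the degree $r+1$.

The proof below looks only at tangent planes, and uses none of these results.
A count shows that the tangent plane at each $\Fq$-point cuts $S$ in
concurrent lines (Proposition~\ref{tangent}).
Then $r+2$ of these planes force the equation to split as
$A(X_0,X_1)+B(X_2,X_3)$ (Proposition~\ref{split}).
Finally, the pigeonhole principle determines $A$ and $B$ (Section~4).
In the Appendix, which is not needed for Theorem~\ref{main},
the same splitting gives the degrees $d\le q$ for which (\ref{bound}) is sharp.

Some of the ingredients have earlier sources.
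Proposition~\ref{tangent}~(i), with its proof, is \cite[Lemma~3.6~(i)]{HK16}.
The concurrent lines of part~(ii) appear in \cite[Corollary~3.8]{HK16},
where they are obtained through the Sziklai bound.
Points with such a tangent section are the star points of
Cools and Coppens \cite{CC}.
The configuration in Proposition~\ref{split} is called a star chord pair
in \cite{BPRS,PRS}, and it is known to occur on smooth surfaces with a split
equation \cite{BS}.
The closest precedent for that step is the work of Page, Ryan and Smith
\cite[\S4]{PRS}, who use a configuration of this kind to restrict the equation
of a surface with the largest possible number of lines.
Their theorem concerns smooth surfaces of degree at least $4$
over an algebraically closed field.

\begin{notation}\mbox{}
\begin{itemize}
\item A hypersurface $X$ of degree $d$ over $\Fq$ is given by any nonzero form
of degree $d$ over $\Fq$; it may be singular, reducible or nonreduced.
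Its set of $\Fq$-points is $X(\Fq)$.
\item For a surface $S$ and a plane $H\not\subset S$, the curve $S\cap H$ is
defined by restricting the equation of $S$ to $H$.
\item $T_P$ is the tangent plane to $S$ at a nonsingular point $P$.
It contains every line on $S$ through $P$,
and it is an $\Fq$-plane if $P\in S(\Fq)$.
A section $S\cap H$ is singular at one of its points $P$ if and only if
either $S$ is singular at $P$, or $H=T_P$.
\end{itemize}
\end{notation}

\section{Lines and plane curves}

In this section and the next, $q$ is any prime power.
We begin with the count that is commonly used to bound arcs in finite planes.

\begin{lemma}\label{line}
Let $X\subset\PP^n$ be a hypersurface of degree $d$ over $\Fq$ with
\[
 N_q(X)>1+(d-1)(q^{n-1}+\dots+q+1).
\]
Then every $P\in X(\Fq)$ lies on an $\Fq$-line contained in $X$.
\end{lemma}

\begin{proof}
The $q^{n-1}+\dots+q+1$ lines over $\Fq$ through $P$ cover $X(\Fq)$,
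and any of them not contained in $X$ carries at most $d-1$ points of $X$
besides $P$.
\end{proof}

\begin{definition}
A plane curve of degree $d\ge2$ is a \emph{pencil} if it consists of $d$
distinct $\Fq$-lines through one point, its \emph{vertex}.
\end{definition}

A pencil has $dq+1$ points over $\Fq$,
and the vertex is its only singular point.
Its equation $f$ is a product of linear forms vanishing at the vertex.
Hence, for vectors $u,v$ over $\overline{\mathbb F}_q$,
\begin{equation}\label{cone}
 f(u+v)=f(u)\quad\text{whenever $v$ is zero or represents the vertex.}
\end{equation}

The next lemma is due to Segre \cite{Seg}.
It follows quickly from the previous one.

\begin{lemma}[Segre]\label{segre}
A plane curve $C$ over $\Fq$ of degree $d$, where $2\le d\le q$,
satisfies $N_q(C)\le dq+1$. If equality holds, then $C$ is a pencil.
\end{lemma}

\begin{proof}
Assume $N_q(C)\ge dq+1$. This exceeds $1+(d-1)(q+1)$, since $d\le q$.
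By Lemma~\ref{line}, the distinct $\Fq$-lines $l_1,\dots,l_k$ contained in $C$
cover $C(\Fq)$, and $k\le d$.
For $i\ge2$ the line $l_i$ meets $l_1$,
so it adds at most $q$ rational points to $l_1\cup\dots\cup l_{i-1}$.
Thus $N_q(C)\le kq+1\le dq+1$, and equality holds throughout.
Therefore $k=d$, and each $l_i$ with $i\ge3$ meets $l_1\cup l_2$
in a single point, which must be $l_1\cap l_2$.
\end{proof}

\section{Surfaces attaining the elementary bound}

The results of this section hold under the following hypotheses.

\begin{setup}\label{setup}
The surface $S=\{F=0\}\subset\PP^3$ is defined over $\Fq$ and has no
$\Fq$-plane component. Its degree $d$ satisfies $2\le d\le q$, and
$N_q(S)=(d-1)q^2+dq+1$.
\end{setup}

\begin{proposition}\label{tangent}\mbox{}
\begin{enumerate}[{\rm (i)}]
\item If $l\subset S$ is an $\Fq$-line,
then every $\Fq$-plane through $l$ cuts $S$ in a pencil.
\item Every $P\in S(\Fq)$ is a nonsingular point of $S$,
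and $S\cap T_P$ is a pencil with vertex $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are $N_q(S)-(q+1)=(q+1)(d-1)q$ points of $S(\Fq)$ outside $l$,
and they are shared among the $q+1$ planes over $\Fq$ through $l$.
None of these planes is a component of $S$, so by Lemma~\ref{segre}
each receives at most $(d-1)q$ of the points.
Hence each receives exactly that many, and its section is a pencil.

(ii) The number $N_q(S)$ exceeds $1+(d-1)(q^2+q+1)$ by $q+1-d>0$.
So $P$ lies on an $\Fq$-line $l\subset S$, by Lemma~\ref{line}.
Count the pairs $(Q,H)$ in which $Q\in l(\Fq)$, $H\supset l$ is an $\Fq$-plane,
and $S\cap H$ is singular at $Q$.
By (i), each $H$ occurs exactly once, paired with the vertex of $S\cap H$.
So there are $q+1$ pairs.
On the other hand, each of the $q+1$ points $Q$ occurs once (with $H=T_Q$)
if $S$ is nonsingular at $Q$, and $q+1$ times otherwise.
Hence $S$ is nonsingular at all of them, in particular at $P$.
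As $T_P\supset l$, the curve $S\cap T_P$ is a pencil,
and its singular point $P$ is the vertex.
\end{proof}

It follows that, for distinct $P,Q\in S(\Fq)$,
\begin{equation}\label{symmetry}
 Q\in T_P\iff\text{the line $PQ$ lies on $S$}\iff P\in T_Q .
\end{equation}

\begin{proposition}\label{split}
In suitable coordinates over $\Fq$,
\[
 F=A(X_0,X_1)+B(X_2,X_3)\qquad\text{with } A\ne0,\ B\ne0,
\]
the four coordinate points lie on $S$, and $S\cap\{X_1=0\}$ is a pencil.
\end{proposition}

\begin{proof}
Take $P_0\in S(\Fq)$. Since $N_q(S)>dq+1$, there is a point $P_1\in S(\Fq)$
outside $T_{P_0}$. By (\ref{symmetry}), $P_0\notin T_{P_1}$.
So the line $m=T_{P_0}\cap T_{P_1}$ misses the vertex of the pencil
$S\cap T_{P_0}$, and meets $S$ in exactly $d$ points $Q_1,\dots,Q_d$,
all defined over $\Fq$.
The line $P_0P_1$ meets $T_{P_0}$ only at $P_0$, so it is skew to $m$.
We may therefore take $P_0,P_1,Q_1,Q_2$, in this order, as the coordinate
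points. Then $T_{P_0}=\{X_1=0\}$.
By (\ref{symmetry}), $T_{Q_i}$ is the plane spanned by $P_0$, $P_1$ and $Q_i$.

Write $u=(X_0,X_1,0,0)$ and $v=(0,0,X_2,X_3)$, and put $A=F(u)$ and $B=F(v)$.
These forms are nonzero, because neither $P_0P_1$ nor $m$ lies on $S$.
Now apply (\ref{cone}) to the tangent sections.
\begin{itemize}
\item On $T_{P_0}$, the vector $u$ is zero or represents the vertex $P_0$.
Hence $F(u+v)=F(v)$ and $F(u)=0$.
\item On $T_{Q_i}$, the vector $v$ is zero or represents the vertex $Q_i$.
Hence $F(u+v)=F(u)$ and $F(v)=0$.
\end{itemize}
Thus $F-A-B$, a form of degree $d$, vanishes identically on the $d+1$ distinct
planes $T_{P_0},T_{Q_1},\dots,T_{Q_d}$. It is therefore zero.
\end{proof}

\section{A proof of the characterization}

We return to the case $q=r^2$.
The following lemma is an easy case of the description of polynomials with
minimal value set; compare \cite{BoCo}.

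\begin{lemma}\label{trace}
Let $f\in\Fq[x]$ satisfy $\deg f\le r$, $f(0)=0$ and $f(\Fq)\subset\Fr$.
Then $f=\alpha x^r+\alpha^r x$ for some $\alpha\in\Fq$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the coefficient of $x^r$ in $f$,
and put $g=f-(\alpha x^r+\alpha^r x)$.
For $x\in\Fq$, the bracket is the trace of $\alpha^r x$ from $\Fq$ to $\Fr$.
So $g$ maps the $r^2$ elements of $\Fq$ into $\Fr$,
and takes some value at least $r$ times.
As $\deg g<r$, the polynomial $g$ is constant, and $g=g(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $r+1\le q$ and $(r^3+1)(q+1)=rq^2+(r+1)q+1$,
so Setup~\ref{setup} holds with $d=r+1$.
Choose coordinates as in Proposition~\ref{split}, and put
\[
 a(x)=A(x,1),\qquad b(y)=B(y,1).
\]
These polynomials are nonzero. Since the coordinate points lie on $S$,
they have degree at most $r$ and no constant term.

The plane $X_1=0$ contains $(r+1)q+1$ points of $S(\Fq)$.
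The other $rq^2$ points $(x,1,y,z)$ are the solutions in $\Fq^3$ of
$a(x)=-B(y,z)$.
Each of the $q^2$ pairs $(y,z)$ allows at most $r$ values of $x$,
and hence exactly $r$. In other words,
\begin{equation}\label{values}
 \text{every value of $-B$ on $\Fq^2$ is taken by $a$
 at exactly $r$ elements of $\Fq$.}
\end{equation}

Since $b\ne0$ and $\deg b<q$, the form $B$ has a nonzero value on $\Fq^2$.
After multiplying $F$ by an element of $\Fq^{\ast}$,
we may assume that $-B$ takes the value $1$.
Now $B(ty,tz)=t^{r+1}B(y,z)$, and the norm $t\mapsto t^{r+1}$ maps $\Fq$
onto $\Fr$. So $-B$ takes every value in $\Fr$.
By (\ref{values}), $a$ sends $r\cdot r=q$ elements of $\Fq$ into $\Fr$;
that is, $a(\Fq)\subset\Fr$.
By (\ref{values}) again, every value of $-b$ on $\Fq$ is a value of $a$,
so $b(\Fq)\subset\Fr$ as well.

Lemma~\ref{trace}, applied to $a$ and to $b$, now gives
\[
 F=\alpha X_0^rX_1+\alpha^rX_1^rX_0+\beta X_2^rX_3+\beta^rX_3^rX_2
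 \qquad(\alpha,\beta\in\Fq^{\ast}).
\]
This is of the form (\ref{hermitian}),
with determinant $(\alpha\beta)^{r+1}\ne0$.
\end{proof}

\section*{Appendix}

Let $q$ again be any power of $p$.
The degrees that can occur in Setup~\ref{setup} were found in \cite{HK15}
and \cite{Tir} by means of the Sziklai bound and the Hasse--Weil bound for
singular curves. They can also be read off from Proposition~\ref{split}.

\begin{atheorem}[Homma--Kim, Tironi]
In Setup~\ref{setup}, either $d=2$, or $q$ is a square and $d=\sqrt q+1$.
\end{atheorem}

\begin{proof}
Put $e=d-1$. In the coordinates of Proposition~\ref{split}, write
\[
 a(x)=A(x,1)=\sum_{i=1}^{e}a_ix^i,\qquad B(y,z)=\sum_{i=1}^{e}b_iy^iz^{d-i}.
\]
Here $b_1b_e\ne0$, because $S$ is nonsingular at $(0,0,0,1)$ and $(0,0,1,0)$.

Let $\lambda\in\Fq^{\ast}$. The plane $X_3=\lambda X_1$ contains the line
$X_1=X_3=0$ of $S$, so it cuts $S$ in a pencil with vertex on that line.
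In the affine part $X_1=1$, the polynomial $a(x)+B(y,\lambda)$ therefore
defines parallel lines, and is a polynomial in a single linear form.
Since $a$ is not constant, we may take this form to be $x+\mu y$.
Setting first $y=0$ and then $x=0$, we obtain the polynomial identities
\[
 a(x)+B(y,\lambda)=a(x+\mu y),\qquad B(y,\lambda)=a(\mu y).
\]
The second gives $b_1\lambda^e=a_1\mu$ and $b_e\lambda=a_e\mu^e$,
so $\mu a_1a_e\neq0$.
Together the identities show that $a$ is additive,
and hence its degree $e$ is a power of $p$.
Eliminating $\mu$, we find that
$\lambda^{e^2-1}=a_1^eb_e/(a_eb_1^e)$ does not depend on $\lambda$.
Hence $q-1$ divides $e^2-1$.
As $e^2$ is a power of $p$, it must be a power of $q$.
Since $1\le e<q$, we conclude that $e^2=1$ or $e^2=q$.
\end{proof}

\end{document}
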